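\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{stmaryrd, mathrsfs, tikz, hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\space}{\hfill$\blacksquare$\par\medskip}

\newcommand\A{\mathbb{A}}
\newcommand\I{\mathscr{I}}
\newcommand\G{\mathcal{G}}
\newcommand\N{\mathcal{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\TT{\mathbb{T}}
\newcommand\fix{\operatorname{fix}}
\newcommand\val{\operatorname{val}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ran{\operatorname{ran}}
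\newcommand\dom{\operatorname{dom}}
\newcommand\tc{\textup{TC}}
\newcommand\ZFU{\textup{ZFU}}
\newcommand\ZFCU{\textup{ZFCU}}
\newcommand\Muni{M_{\textup{Uni}}}
\newcommand\res{\mathord{\upharpoonright}}

\title{\textbf{Collection, Cardinality and Reflection in ZFU}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glazer and Yao proved that in ZF with urelements (ZFU), Collection is equivalent to Reflection under the Tail axiom or Small Violations of Choice (SVC). Both hypotheses make cardinality definable. We show that if cardinality is definable, then Reflection is equivalent to Collection together with Partial Reflection, and to Collection alone under a principle that follows from each of Tail, SVC and WISC. Some such principle is needed: Collection does not imply Partial Reflection even if every set of urelements is equinumerous to a pure set. Definable cardinality is needed too: without it, Reflection is not finitely axiomatizable over Collection, WISC and supertransitive Partial Reflection.
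\end{abstract}

\maketitle

\section{Introduction}

In ZF every formula is reflected by some level of the cumulative hierarchy. In ZFU, where the urelements may form a proper class, reflection is no longer provable, and it comes in several strengths. Call a transitive set \textit{supertransitive} if all subsets of its members belong to it. We study the following schemes.
\begin{itemize}
\item[] (RP) Every set is included in a transitive set $t$ such that $\varphi(\bar v)\leftrightarrow\varphi^t(\bar v)$ for all $\bar v\in t$.
\item[] (RP$^\sim$) If $\varphi(x)$, then $\varphi^t(x)$ for some supertransitive $t$ with $x\in t$.
\item[] (RP$^-$) If $\varphi(x)$, then $\varphi^t(x)$ for some transitive $t$ with $x\in t$.
\item[] (Collection) If $\forall x\in w\,\exists y\,\varphi(x,y,p)$, then $\exists v\,\forall x\in w\,\exists y\in v\,\varphi(x,y,p)$.
\end{itemize}
RP implies the other three, and Yao \cite{YaoAx} showed that all four are equivalent under the Axiom of Choice. The choiceless case was taken up by Glazer and Yao \cite{GY}.

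\begin{theorem*}[Glazer--Yao]
Over $\ZFU$, Collection implies RP if either Tail or SVC holds. In general, Collection does not imply RP$^-$, Collection $\land$ RP$^-$ does not imply RP$^\sim$, and RP$^\sim$ does not imply Collection. \qed
\end{theorem*}

\noindent Tail and SVC each provide a universal set of urelements (Uni), and Uni implies that cardinality is parametrically definable (CD). The positive part of the theorem is obtained by verifying a strong duplication property, Dup$^+$, and applying an earlier result of Yao \cite[Lemma 16]{YaoPl}: CD, Dup$^+$ and Collection together imply RP. Two questions remain. Is Uni, or even CD, already enough to pass from Collection to RP? And with no side hypothesis, does RP follow from Collection $\land$ RP$^\sim$, or from Collection and any one consequence of RP? We answer both.

In Section \ref{sec:zfu} we determine exactly what separates Collection from RP under CD. It is a single sentence, Rich, which asserts that certain ideals exist. We then derive Rich from a pigeonhole principle, Stab.

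\begin{maintheorem}\label{main1}
Work in $\ZFU$ + CD.
\begin{enumerate}
\item RP is equivalent to Collection $\land$ RP$^-$, and to Collection $\land$ Rich.
\item If Stab holds, then RP is equivalent to Collection.
\end{enumerate}
Stab follows from each of Tail, SVC$^\A$ and WISC. It also holds in every model of $\ZFU$ that extends to a model of $\ZFCU$ with the same ordinals.
\end{maintheorem}

\noindent Here SVC$^\A$ is SVC for sets of urelements, and WISC is a well-known consequence of SVC. The Tail and SVC theorems of \cite{GY} are special cases of (2). By the last sentence, CD $\land$ Collection $\to$ RP is true in every permutation model over $\ZFCU$ and in its transitive submodels with the same ordinals. In Section \ref{sec:ind} we show that it is nevertheless unprovable. Throughout, independence results are relative to the consistency of ZF.

\begin{maintheorem}\label{main2}
There is a model of $\ZFU$ + Collection + $\neg$RP$^-$ in which every set of urelements is equinumerous to a pure set and has a duplicate.
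\end{maintheorem}

\noindent So SVC cannot be weakened to Uni in the theorem of Glazer and Yao, and Dup$^+$ cannot be weakened to plain duplication in Yao's lemma. Our last theorem shows that CD cannot be removed from either part of Main Theorem \ref{main1}, and that no other sentence can take the place of Rich in its absence. Let RP$_n$ be RP for $\Sigma_n$ formulas, and let AC$_{\textup{WO}}$ be choice for well-ordered families.

\begin{maintheorem}\label{main3}
For each $n$, RP is not provable from
$$\ZFU+\text{Collection}+\text{RP}^\sim+\text{RP}_n+\text{WISC}+\text{AC}_{\textup{WO}}.$$
Hence RP is not finitely axiomatizable over $\ZFU$ + Collection + RP$^\sim$.
\end{maintheorem}

\noindent Together with \cite{GY}, this shows that the following diagram displays all implications among its six principles over $\ZFU$. The new separation is the top one.
\begin{center}
\begin{tikzpicture}[yscale=0.62,>=stealth]
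\node (A) at (0,6) {RP};
\node (B) at (0,4) {Collection $\land$ RP$^\sim$};
\node (C) at (-2,2) {Collection $\land$ RP$^-$};
\node (D) at (2,2) {RP$^\sim$};
\node (E) at (-2,0) {Collection};
\node (F) at (2,0) {RP$^-$};
\draw[->] (A)--(B); \draw[->] (B)--(C); \draw[->] (B)--(D);
\draw[->] (C)--(E); \draw[->] (C)--(F); \draw[->] (D)--(F);
\end{tikzpicture}
\end{center}

\subsection{Preliminaries}
Our notation is that of \cite{GY}. $\ZFU$ is formulated with Replacement, $\ZFCU$ is $\ZFU$ + AC, and $\A$ is the class of urelements. When we write $A\subseteq\A$ we mean that $A$ is a set. The kernel $\ker(x)$ is the set of urelements in $\tc(\{x\})$, and $V_\alpha(A)$ and $V(A)$ form the cumulative hierarchy over $A$. We write $x\sim y$ and $x\preceq y$ for the existence of a bijection and of an injection, $x+y$ for the disjoint union, and $\aleph(x)$ for the Hartogs number. By $x\preceq\A-A$ we mean that $x$ has a copy consisting of urelements outside $A$. In Section \ref{sec:zfu}, an \textit{automorphism} is the canonical extension to the universe of a permutation of a set of urelements. For example, any two disjoint equinumerous sets of urelements can be swapped by an automorphism that moves no other urelement.

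We use the following principles.
\begin{itemize}
\item[] (CD) There is a class function $x\mapsto|x|$, definable from a parameter, such that $|x|=|y|$ exactly when $x\sim y$.
\item[] (Uni) For some $A\subseteq\A$, every set of urelements injects into $V(A)$.
\item[] (Tail) For every $A\subseteq\A$ there is $T\subseteq\A-A$ into which every $B\subseteq\A-A$ injects.
\item[] (SVC$^\A$) For some set $S$, every $A\subseteq\A$ injects into $S\times\alpha$ for some ordinal $\alpha$.
\item[] (WISC) For every $X$ there is a $Y$ such that for every family $\langle C_x\mid x\in X\rangle$ of nonempty sets, some function defined on a subset of $Y$ takes a value in each $C_x$.
\end{itemize}
SVC is due to Blass \cite{Blass}. The form of WISC above is a restatement of the axiom that every set has a weakly initial set of covers \cite{BM}. A \textit{duplicate} of $A\subseteq\A$ is a set of urelements that is disjoint from $A$ and equinumerous to it.

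\begin{prop}[\cite{GY}]\label{prop:known}
SVC implies SVC$^\A$. Tail and SVC$^\A$ each imply Uni, and Uni implies CD. RP implies Collection and RP$^\sim$, and RP can be applied to finitely many formulas at once. \qed
\end{prop}

If $V$ is a model of ZF and $X$ is a class of $V$, then $V\llbracket X\rrbracket$ is the standard model of $\ZFU$ + Collection interpreted in $V$ with one urelement for each member of $X$ \cite[Section 1.3]{YaoTh}. Its pure part is identified with $V$. Since it is an interpretation, its schemes hold for formulas that mention classes of $V$ and the labelling of the urelements.

\section{ZFU results}\label{sec:zfu}

Duplication principles ask that all sets of urelements outside some fixed set can be copied. We make no such demand, and instead single out the sets that can be copied anywhere.

\begin{definition}\
\begin{enumerate}
\item A set $D$ is \textit{persistent} if $D\preceq\A-A$ for every $A\subseteq\A$.
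\item An \textit{ideal} is a nonempty set of sets closed under subsets and finite unions. An ideal $\I$ of sets of urelements is \textit{$X$-rich} if for every $B\in\I$ and every persistent $D\preceq X$, some member of $\I$ is disjoint from $B$ and equinumerous to $D$.
\item \textit{Rich} is the statement that for every set $X$, every $K\subseteq\A$ belongs to an $X$-rich ideal.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pers}
Let $X$ be a set and $K\subseteq\A$.
\begin{enumerate}
\item If $B,C\subseteq\A-K$ are persistent and $B\sim C$, then some automorphism fixes $K$ pointwise and maps $B$ onto $C$.
\item Under Collection, there is $K'\supseteq K$ such that every $B\subseteq\A-K'$ with $B\preceq X$ is persistent.
\item Under Collection, there is $E\subseteq\A-K$ into which every persistent subset of $X$ injects.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a copy $B'$ of $B$ outside $K\cup B\cup C$. Swap $B$ with $B'$, and then $B'$ with $C$.

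(2) For each $D\subseteq X$ that is not persistent there is a set of urelements outside which $D$ has no copy. Collect such sets, and let $K'$ be their union together with $K$.

(3) Collect copies outside $K$ of the persistent subsets of $X$ and take their union.
\end{proof}

\begin{prop}\label{prop:rich}
RP$^-$ $\to$ Rich.
\end{prop}
\begin{proof}
Given $X$ and $K$, let $\mathcal D$ be the set of persistent subsets of $X$. It is true that any two sets of urelements have a union, and that for every $D\in\mathcal D$ and $B\subseteq\A$ there is a bijection from $D$ onto a set of urelements disjoint from $B$. By RP$^-$ this holds in a transitive set $t$ containing $K$ and $\mathcal D$. Unions and bijections are absolute for $t$, so the subsets of the sets of urelements in $t$ form an $X$-rich ideal containing $K$.
\end{proof}

\subsection{CD $\land$ Rich $\land$ Collection $\to$ RP}
Assume CD and Collection. There is $A_0\subseteq\A$ such that $|x|\in V(A_0)$ for every $x$ \cite[Lemma 9]{YaoPl}. Indeed, if $\A$ is a proper class, let $A_0$ be the kernel of the parameter. Swapping an urelement of $\ker(|x|)-A_0$ with a new one would change $|x|$ without changing the size of $x$.

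Call $x$ \textit{$\alpha$-small} if $|x|\in V_\alpha(A_0)$. This property is invariant under $\sim$. By Collection, for each $\alpha$ there is a set into which all $\alpha$-small sets inject. By Replacement on $P(X)$, for each $X$ there is an $\alpha$ such that all sets that inject into $X$ are $\alpha$-small.

The argument below follows the outline of \cite[Lemma 16]{YaoPl}. The change is that sets that are not persistent are absorbed into a fixed set instead of being duplicated.

\begin{lemma}\label{lem:bound}
Let $\Phi$ be a finite set of formulas. For every $\alpha$ there is $\beta>\alpha$ such that:
\begin{enumerate}
\item every subset of a union of two $\alpha$-small sets is $\beta$-small;
\item if $B\subseteq\A$ is $\alpha$-small, $\bar y\in V_\alpha(B)$, $\psi\in\Phi$ and $\exists z\,\psi(z,\bar y)$, then there is such a $z$ in $V_\beta(C)$ for some $\beta$-small $C\subseteq\A$.
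\end{enumerate}
\end{lemma}
\begin{proof}
Fix $X$ into which all $\alpha$-small sets inject. The sets in (1) inject into $X+X$, so (1) holds for all large $\beta$.

By Lemma \ref{lem:pers}, take $K$ such that every $\alpha$-small subset of $\A-K$ is persistent, and $E\subseteq\A-K$ into which all persistent subsets of $X$ inject. By Collection, take a set $v$ containing a witness for every true statement $\exists z\,\psi(z,\bar y)$ with $\psi\in\Phi$ and $\bar y\in V_\alpha(K\cup E)$. Let $\beta$ be so large that $\ker(v)$ is $\beta$-small and $v\subseteq V_\beta(\ker(v))$.

Let $B,\bar y,\psi$ be as in (2). Since $B-K\preceq X$, it is persistent. By Lemma \ref{lem:pers}(1) there is an automorphism $\pi$ with $\pi B\subseteq K\cup E$. Choose $z\in v$ with $\psi(z,\pi\bar y)$. Then $\psi(\pi^{-1}z,\bar y)$, and $C=\pi^{-1}\ker(v)$ is as required.
\end{proof}

\begin{theorem}\label{thm:richRP}
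CD $\land$ Rich $\land$ Collection $\to$ RP.
\end{theorem}
\begin{proof}
Fix a set $x$ and a formula $\varphi$, written with $\exists$ as its only quantifier. Let $\Phi$ be the set of its subformulas. Choose $\alpha_0$ such that $\ker(x)$ is $\alpha_0$-small and $x\in V_{\alpha_0}(\ker(x))$. Let $\alpha_{n+1}$ be the least $\beta$ given by Lemma \ref{lem:bound} for $\alpha_n$, and let $\lambda=\sup_n\alpha_n$.

Fix $X$ into which all $\lambda$-small sets inject. Take $K\supseteq\ker(x)$ such that every $B\subseteq\A-K$ with $B\preceq X$ is persistent, and an $X$-rich ideal $\I$ containing $K$. Define
$$t=\bigcup\{V_\lambda(B)\mid B\in\I\text{ and }B\text{ is }\lambda\text{-small}\}.$$
This is a transitive set and $x\subseteq t$. We check the Tarski--Vaught condition.

Suppose $\bar y\in t$, $\psi\in\Phi$ and $\exists z\,\psi(z,\bar y)$. By Lemma \ref{lem:bound}(1) there are $n$ and an $\alpha_n$-small $B\in\I$ with $\bar y\in V_{\alpha_n}(B)$. So there is a witness $z\in V_\lambda(C)$ with $C$ $\lambda$-small. The set $C-(K\cup B)$ injects into $X$ and is persistent. By richness it has a copy $D\in\I$ disjoint from $K\cup B$. Let $\pi$ fix $K\cup B$ pointwise and map $C-(K\cup B)$ onto $D$. Then $\pi C\subseteq K\cup B\cup D$, so $\pi C\in\I$, and $\pi C$ is $\lambda$-small. Hence $\pi z\in t$ and $\psi(\pi z,\bar y)$.
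\end{proof}

\noindent Part (1) of Main Theorem \ref{main1} follows from this theorem and Propositions \ref{prop:known} and \ref{prop:rich}.

\subsection{CD $\land$ Stab $\land$ Collection $\to$ RP}

\begin{definition}\
\begin{enumerate}
\item Let $C\subseteq A\subseteq\A$. We call $C$ \textit{$X$-negligible in $A$} if for all $B,D\preceq X$, $D\preceq C$ implies $D\preceq A-B$.
\item \textit{Stab} is the following statement. For every $X$ there is an ordinal $\theta$ such that, whenever $A\subseteq\A$ and $\langle\mathcal E_\xi\mid\xi<\theta\rangle$ is a sequence of nonempty subsets of $P(A)$, there are $\xi<\eta<\theta$, $N\in\mathcal E_\xi$ and $N'\in\mathcal E_\eta$ such that $N'-N$ is $X$-negligible in $A$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:stab}
Each of Tail, SVC$^\A$ and WISC implies Stab. Moreover, Stab holds in any model $M$ of $\ZFU$ that is a transitive submodel of a model $W$ of $\ZFCU$ with the same ordinals.
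\end{prop}
\begin{proof}
Fix $X$. For the three implications we find a set $Y'$ such that every $A\subseteq\A$ has a subset $A^*$ with $P(A^*)\preceq P(Y')$ and $A-A^*$ $X$-negligible in $A$. Then $\theta=\aleph(P(P(Y')))$ works. For the sets $\{N\cap A^*\mid N\in\mathcal E_\xi\}$, $\xi<\theta$, cannot be pairwise distinct, and $N\cap A^*=N'\cap A^*$ implies $N'-N\subseteq A-A^*$.

Under Tail, let $Y'$ be a tail of $\emptyset$ and $A^*=A$.

Under SVC$^\A$, identify $A$ with a subset of $S\times\alpha$, and call the sets $A\cap(\{s\}\times\alpha)$ its rows. Let $\kappa=\max\{\omega,\aleph(X)\}$ and let $A^*$ be the union of the rows of order type less than $\kappa$. Then $A^*\preceq Y'=S\times\kappa$. Suppose $B,D\preceq X$ and $D\subseteq A-A^*$. In each remaining row, $D$ has order type less than $\kappa$, while the complement of $B$ has order type at least $\kappa$. Mapping the former onto an initial segment of the latter in each row gives $D\preceq A-B$.

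Under WISC, let $Y$ be as given by WISC for $P(X)$. For $D\subseteq X$, let $C_D$ be the set of injections $h$ from a subset of $X$ into $A$ such that $D\not\preceq A-\ran(h)$. If there is no such $h$, let $C_D=\{\emptyset\}$. Take a function $g$ from a subset of $Y$ into $\bigcup_D C_D$ with a value in each $C_D$, and put $A^*=\bigcup_y\ran(g(y))$. This is an image of a subset of $Y'=Y\times X$. If $D\subseteq X$ and $D\not\preceq A-B$ for some $B\preceq X$, then $D\not\preceq A-A^*$ by construction. So $A-A^*$ is negligible.

Finally, let $M\subseteq W$ and $X\in M$. In $W$, let $\mu$ be an infinite cardinal at least the size of $P(X)^M\times X$, and let $\theta=(2^\mu)^+$. Given $A$ and $\langle\mathcal E_\xi\rangle$ in $M$, form the sets $C_D$ in $M$. In $W$, choose $h_D\in C_D$ and $N_\xi\in\mathcal E_\xi$. The set $A^*=\bigcup_D\ran(h_D)$ has size at most $\mu$ in $W$, so $N_\xi\cap A^*=N_\eta\cap A^*$ for some $\xi<\eta$. Then $N_\eta-N_\xi$ is in $M$ and misses every $\ran(h_D)$, so it is negligible in $M$.
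\end{proof}

Call $E$ a \textit{bound} for $X$ if every persistent subset of $X$ injects into $E$. The next proof begins with the classical cancellation argument for cardinal sums (see \cite{Tarski}).

\begin{lemma}\label{lem:absorb}
Suppose $X\sim\omega\times X$, $K\subseteq\A$ and $N,C\subseteq A\subseteq\A-K$. If $C$ is $X$-negligible in $A$ and $E+N\preceq N+C$ for some bound $E$ for $X$, then $K$ belongs to an $X$-rich ideal.
\end{lemma}
\begin{proof}
Take pairwise disjoint copies of $E$, $N$ and $C$, and an injection $f\colon E\cup N\to N\cup C$. Iterate $f$ on each $e\in E$ for as long as the values stay in $N$. Let $Q$ be the set of those $e$ for which they always do, and let $R=E-Q$. The map $(k,e)\mapsto f^{k+1}(e)$ shows that $\omega\times Q\preceq N$. Sending $e\in R$ to its first iterate in $C$ shows that $R\preceq C$.

Let $N^*\subseteq N$ be a copy of $\omega\times\omega\times Q$. It has a partition $\langle N_k\mid k<\omega\rangle$ with $Q\preceq N_k\sim N^*$ for all $k$. Let $\I$ be the ideal generated by $K$, the sets $N_k$, and the subsets of $A-N^*$ that inject into $X$. Since $X+X\preceq X$, every $B\in\I$ is included in a set
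$$K\cup N_0\cup\dots\cup N_{k-1}\cup B_0,\qquad\text{where }B_0\subseteq A-N^*\text{ and }B_0\preceq X.$$
Let $D\preceq X$ be persistent. Since $D\preceq E$, we can write $D=D_0+D_1$ with $D_0\preceq Q$ and $D_1\preceq C$. Copy $D_0$ into $N_k$. By negligibility, $D_1$ has a copy inside $A-B_0$. Move the part of this copy that lies in $N^*$ into $N_{k+1}$, and keep the rest. We obtain a copy of $D$ that belongs to $\I$ and is disjoint from $B$.
\end{proof}

\begin{theorem}\label{thm:stab}
CD $\land$ Stab $\land$ Collection $\to$ RP.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:richRP} it is enough to prove Rich. Fix $X$ and $K$. We may replace $X$ by $\omega\times X$. Call $N\subseteq\A-K$ \textit{$\alpha$-full} if every $\alpha$-small subset of $\A-K$ injects into $N$. Such sets exist by Collection.

By Lemma \ref{lem:pers}(3), for any $\alpha$-full $N$ there is a bound $E\subseteq\A-(K\cup N)$ for $X$. Let $\alpha^*$ be the least ordinal above $\alpha$ such that, for some such pair, both $N$ and $N\cup E$ are $\alpha^*$-small. Then:
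\begin{enumerate}
\item[(i)] some $\alpha$-full set is $\alpha^*$-small;
\item[(ii)] if $N_1\subseteq\A-K$ is $\alpha$-small and $N_2$ is $\alpha^*$-full, then $E+N_1\preceq N_2$ for some bound $E$.
\end{enumerate}
Let $\theta$ be given by Stab. Put $\alpha_0=0$ and $\alpha_{\xi+1}=\alpha_\xi^{**}$, taking suprema at limits. Let $A$ be $\alpha_\theta$-full, and for $\xi<\theta$ let
$$\mathcal E_\xi=\{N\subseteq A\mid N\text{ is }\alpha_\xi\text{-full and }\alpha_\xi^*\text{-small}\}.$$
These sets are nonempty by (i) and the fullness of $A$. Stab gives $\xi<\eta$, $N\in\mathcal E_\xi$ and $N'\in\mathcal E_\eta$ such that $C=N'-N$ is $X$-negligible in $A$. As $N$ is $\alpha_\xi^*$-small and $N'$ is $\alpha_\xi^{**}$-full, (ii) gives a bound $E$ with $E+N\preceq N'\preceq N+C$. Now apply Lemma \ref{lem:absorb}.
\end{proof}

\noindent This completes the proof of Main Theorem \ref{main1}.

\begin{remark}
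CD $\land$ Stab is strictly weaker than Tail $\lor$ SVC$^\A$, even given Collection. Let $V$ be a model of ZF + $\neg$SVC inside a model of ZFC with the same ordinals, such as the model of $\neg$WISC in \cite{KarEmb}. Then $V\llbracket V\rrbracket$ satisfies CD, Stab and Collection. Every set in it is equinumerous to a set of urelements, so Tail and SVC$^\A$ fail.
\end{remark}

\section{Independence results}\label{sec:ind}

We work over countable transitive models. The arguments become relative consistency proofs in the usual way.

\subsection{Collection $\land$ Uni $\not\to$ RP$^-$}
We first build a model of ZF with sets $E^\alpha$, one for each ordinal $\alpha>0$, each a union of $\omega$ countable rows. Each $E^\alpha$ will contain copies of all the earlier ones, but there will be no way to choose suitable ideals on all of its rows at once. The sizes of the sets of urelements will then be modelled on the $E^\alpha$.

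By Main Theorem \ref{main1}, the result cannot have an extension with choice and the same ordinals. Morris's model is the classical example of this behaviour. Our use of eventually disjoint conditions, and of permutations of rows to control them, is adapted from Karagila's treatment of that model \cite{KarMor}. The additional task here is to embed every level into all later ones while keeping enough symmetry.

Let $L$ be a countable transitive model of $V=L$, and work in $L$. Define $\lambda_\delta=(2^{\mu_\delta})^+$, where $\mu_\delta=\sup(\{\omega\}\cup\{\lambda_\alpha\mid\alpha<\delta\})$. Call a finite family of injections $\omega\to\omega$ \textit{spread} if their ranges are pairwise disjoint and the union of the ranges is co-infinite.
\begin{enumerate}
\item $\PP_\alpha$ consists of the partial functions $\omega\times\omega\times\lambda_\alpha\to2$ of size less than $\lambda_\alpha$. $\PP$ is the product of all $\PP_\alpha$, with arbitrary sets as supports. We factor it as $\PP_{<\delta}\times\PP_{\geq\delta}$.
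\item A condition $q\in\QQ$ consists of a finite set $F_q$ of nonzero ordinals, a number $m_q<\omega$, and injections $q(\beta,\alpha,n)\colon\omega\to\omega$ for $\beta<\alpha$ in $F_q$ and $n<m_q$.
\item $r\leq q$ if $F_r\supseteq F_q$, $m_r\geq m_q$, $r$ agrees with $q$ where $q$ is defined, and $\langle r(\beta,\alpha,n)\mid\beta\in F_q\cap\alpha\rangle$ is spread whenever $\alpha\in F_q$ and $m_q\leq n<m_r$.
\item $q\res\delta$ is the restriction of $q$ to $F_q\cap\delta$, with the same $m_q$. $\QQ_{<\delta}$ is the set of conditions with $F_q\subseteq\delta$.
\end{enumerate}
Any $q$ can be extended so as to enlarge $F_q$ and $m_q$ as desired.

\begin{lemma}\label{lem:easton}
Let $\langle D_t\mid t\in T\rangle$ be a definable sequence of dense open subclasses of $\PP\times\QQ$, where $T$ has size less than $\lambda_\delta$. Then densely many $p^+\in\PP_{\geq\delta}$ have the following property: for each $t$ there is a maximal antichain of $\PP_{<\delta}\times\QQ$ all of whose members $(p,q)$ satisfy $(p\cup p^+,q)\in D_t$.
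\end{lemma}
\begin{proof}
This is Easton's argument. Two conditions of $\QQ$ with the same $m$ that agree on their common domain are compatible. Since $\PP_{<\delta}$ has size at most $2^{\mu_\delta}$, the $\Delta$-system lemma shows that antichains of $\PP_{<\delta}\times\QQ$ have size less than $\lambda_\delta$. Also, descending sequences in $\PP_{\geq\delta}$ of length less than $\lambda_\delta$ have lower bounds.

Treat each $t$ in turn, using the well-order of $L$. While the antichain for $t$ is not maximal, take a condition incompatible with all its members, and extend this condition and the current $p^+$ to get into $D_t$. By the regularity of $\lambda_\delta$, the whole process takes fewer than $\lambda_\delta$ steps.
\end{proof}

So $\PP\times\QQ$ is pretame. A pretame class forcing satisfies the forcing theorem, and its extensions satisfy ZF without Powerset, including Collection, in the language with a predicate for the generic (\cite[Section 2.2]{Fr}; see also \cite{HKS}). Let $G\times H$ be generic and $W=L[G\times H]$. The filter $G$ adds sets $c(\alpha,n,i)\subseteq\lambda_\alpha$. The filter $H$ gives injections $h_{\beta\alpha,n}\in L$ for all $0<\beta<\alpha$ and $n<\omega$. Define:
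\begin{enumerate}
\item $e(\alpha,n,i)=\{c(\alpha,n,i)\mathbin\triangle b\mid b\in P(\lambda_\alpha)^L\}$. These \textit{points} are distinct by genericity.
\item $X_n=\{e(0,n,i)\mid i<\omega\}$. For $\alpha>0$, $E^\alpha_n=\{e(\alpha,n,i)\mid i<\omega\}$ and $E^\alpha=\bigcup_nE^\alpha_n$.
\item For $\alpha>0$, $a^\alpha_n=\langle c(\alpha,n,i)\mid i<\omega\rangle$, and $\mathcal A^\alpha_n$ is the set of all sequences $\langle c(\alpha,n,\sigma i)\mathbin\triangle b_i\mid i<\omega\rangle$, where the permutation $\sigma$ and the sequence $\langle b_i\rangle$ of subsets of $\lambda_\alpha$ are in $L$.
\item For $0<\beta<\alpha$, $f_{\beta\alpha}\colon E^\beta\to E^\alpha$ sends $e(\beta,n,i)$ to $e(\alpha,n,h_{\beta\alpha,n}(i))$. The set $\mathcal F_{\beta\alpha}$ consists of the maps obtained in the same way after replacing finitely many of the $h_{\beta\alpha,n}$ by other injections from $L$.
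\item $S(0)=\langle X_n\mid n<\omega\rangle$, and for $\alpha>0$, $S(\alpha)$ is the pair of sequences $\langle(E^\alpha_n,\mathcal A^\alpha_n)\mid n<\omega\rangle$ and $\langle\mathcal F_{\beta\alpha}\mid0<\beta<\alpha\rangle$.
\end{enumerate}
Let $\N_0=\emptyset$ and $\N_{\xi+1}=\operatorname{Def}(\tc(\{\N_\xi,S\res\xi\}))$, taking unions at limits, and let $\N=\bigcup_\xi\N_\xi$. The hierarchy depends only on $S$. As in the case of $L$, Collection and reflection along this hierarchy in $W$ show that $(\N,\in,S)$ satisfies all of ZF except possibly Powerset. Note that $L\subseteq\N$, and that each $E^\alpha_n$ is countably infinite in $\N$.

The \textit{generators} are the sets $c(0,n,i)$, of \textit{level} $0$, and the objects $a^\alpha_n$ and $f_{\beta\alpha}$, of level $\alpha$. Every member of $\tc(\{S\res\xi\})$ is definable in $(\N,\in,S)$ from a member of $L$ and finitely many generators. By induction on the hierarchy, so is every member of $\N$, and by reflection the definition can be evaluated in some $\N_\xi$.

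A \textit{code} is a tuple $t\in L$ listing an ordinal $\xi$, a formula, a parameter from $L$, and the indices of finitely many generators. Its \textit{value} $\val(t)$ is the object that these data define over $(\N_\xi,\in,S\cap\N_\xi)$, or $\emptyset$ if there is none. Thus every member of $\N$ is a value, and $\val(t)$ depends only on $t$, $S$ and the generators named in $t$. A condition $q$ \textit{supports} $t$ if $\alpha\in F_q$ and $n<m_q$ for each $a^\alpha_n$ named in $t$, and $\beta,\alpha\in F_q$ for each $f_{\beta\alpha}$ named in $t$.

\begin{lemma}\label{lem:transfer}
Let $(p,r)\in G\times H$, and let $q'\in\QQ$ have $F_{q'}=F_r$ and $m_{q'}=m_r$. Let $\pi_{\alpha,n}\in L$ be permutations of $\omega$, all but finitely many of them trivial. Then there is a generic $G'\times H'$ containing $(p,q')$ whose associated objects, marked by primes, satisfy:
\begin{enumerate}
\item $e'(\alpha,n,i)=e(\alpha,n,\pi_{\alpha,n}i)$, and $c'(\alpha,n,i)=c(\alpha,n,i)$ whenever $\pi_{\alpha,n}i=i$;
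\item $h'_{\beta\alpha,n}=h_{\beta\alpha,n}$ outside the domain of $q'$;
\item $S'=S$;
\item $f'_{\beta\alpha}=f_{\beta\alpha}$ if $\pi_{\alpha,n}h'_{\beta\alpha,n}=h_{\beta\alpha,n}\pi_{\beta,n}$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Permute the coordinates of $G$ so that the set with index $(\alpha,n,i)$ becomes $c(\alpha,n,\pi_{\alpha,n}i)$. By density, the restriction of the resulting generic to the domain of $p$ is a condition, and so lies in $L$. Flip the bits where it differs from $p$, and call the result $G'$. Since $p\in G$, nothing is flipped at an index fixed by the permutations.

Overwriting $r$ by $q'$ is an isomorphism from the cone below $r$ onto the cone below $q'$, because the order on these cones only constrains rows $n\geq m_r$. Let $H'$ be generated by the image of $H$. All these maps are definable in $L$, so $G'\times H'$ is generic, and (1) and (2) hold.

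On row $n$, $f'_{\beta\alpha}$ sends $e(\beta,n,i)$ to $e(\alpha,n,\pi_{\alpha,n}h'_{\beta\alpha,n}\pi_{\beta,n}^{-1}i)$. This gives (4), and shows that $f'_{\beta\alpha}\in\mathcal F_{\beta\alpha}$ and $\mathcal F'_{\beta\alpha}=\mathcal F_{\beta\alpha}$. Similarly $(a^\alpha_n)'\in\mathcal A^\alpha_n$, so $\mathcal A^\alpha_n$ is unchanged. The sets $X_n$ and $E^\alpha_n$ are unchanged by (1). Hence (3) holds.
\end{proof}

\begin{lemma}\label{lem:power}
Let $T\in L$ be a set of fewer than $\lambda_\delta$ codes that name only generators of level less than $\delta$, and let $x\in\N$. There is $Z\subseteq T\times\PP_{<\delta}\times\QQ_{<\delta}$ in $L$ such that for all $t\in T$,
$$\val(t)\in x\iff(t,p,q)\in Z\text{ for some }(p,q)\in G\times H.$$
\end{lemma}
\begin{proof}
Let $x=\val(t_0)$, and let $q_0\in H$ support $t_0$. Write $F=F_{q_0}$ and $m=m_{q_0}$. Let $\varphi_t$ be the statement $\val(t)\in\val(t_0)$ of the forcing language. By Lemma \ref{lem:easton} there is $p^+\in G\cap\PP_{\geq\delta}$ such that each $\varphi_t$ is decided by some $(p\cup p^+,q)\in G\times H$ with $p\in\PP_{<\delta}$. Put
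$$Z=\{(t,p,q\res\delta)\mid t\in T,\ p\in\PP_{<\delta},\ q\leq q_0,\ (p\cup p^+,q)\Vdash\varphi_t\}.$$
The implication from left to right is immediate.

Conversely, suppose $(p\cup p^+,q)\Vdash\varphi_t$, where $p\in G$, $q\leq q_0$ and $q\res\delta\in H$. Take $r\in H$ below $q_0$ and $q\res\delta$, with $F_r\supseteq F_q$ and $m_r\geq m_q$. Define $q'$ on the same domain as $r$. For $\alpha<\delta$, let $q'(\beta,\alpha,n)=r(\beta,\alpha,n)$. For $\alpha\geq\delta$, copy $q$ where it is defined, and fill the remaining entries for each $(\alpha,n)$ with a spread family. Since $r\leq q\res\delta$, we have $q'\leq q\leq q_0$.

For $\alpha\in F-\delta$ and $m\leq n<m_r$, choose permutations $\pi_{\alpha,n}\in L$ by recursion on $\alpha$ so that
$$\pi_{\alpha,n}\,q'(\beta,\alpha,n)=r(\beta,\alpha,n)\,\pi_{\beta,n}\qquad\text{for all }\beta\in F\cap\alpha.$$
All other $\pi_{\alpha,n}$ are trivial. The choice is possible because $q'$ and $r$ both extend $q_0$, so the two families indexed by $F\cap\alpha$ are both spread. The same equation holds trivially if $\alpha<\delta$, or if $\alpha\in F$ and $n<m$.

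Apply Lemma \ref{lem:transfer} to $(p\cup p^+,r)$, $q'$ and these permutations. The new generic has the same $S$, the same generators of level less than $\delta$, and the same generators named in $t_0$. It contains $(p\cup p^+,q')$, which forces $\varphi_t$. Therefore $\val(t)\in x$.
\end{proof}

\begin{corollary}\label{cor:zf}
$(\N,\in,S)\models$ ZF, and every subset of $\omega$ in $\N$ belongs to $L$.
\end{corollary}
\begin{proof}
Let $y\in\N$. By Collection in $W$, there is a set $T\in L$ of codes whose values include all members of $y$. Choose $\delta$ so large that Lemma \ref{lem:power} applies to $T$. Each subset of $y$ in $\N$ is then obtained, by one definable operation in $W$, from a member of $P(T\times\PP_{<\delta}\times\QQ_{<\delta})^L$. So these subsets form a set in $W$ and are all in some $\N_\xi$. This gives Powerset. For the second statement take $\delta=0$ and codes for the natural numbers, noting that $\PP_{<0}$ is trivial and $\QQ_{<0}\subseteq H$.
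\end{proof}

To prevent one row from imitating another, we tag row $n$ with $X_n$. For $\alpha>0$ let
$$\widehat E^\alpha=\bigcup_{n<\omega}E^\alpha_n\times X_n.$$

\begin{lemma}\label{lem:sums}
In $\N$ we have $\omega\times X_n\preceq\widehat E^\alpha$ and $\widehat E^\alpha+\widehat E^\alpha\preceq\widehat E^{\alpha+2}$. If $0<\beta<\alpha$, then $\widehat E^\beta\preceq\widehat E^\alpha$.
\end{lemma}
\begin{proof}
The first statement holds because $E^\alpha_n$ is countably infinite, and the last is witnessed by $f_{\beta\alpha}$. Take $q\in H$ with $\alpha,\alpha+1,\alpha+2\in F_q$. The maps $f_{\alpha,\alpha+2}$ and $f_{\alpha+1,\alpha+2}\circ f_{\alpha,\alpha+1}$ have disjoint ranges on all rows $n\geq m_q$. On the finitely many other rows we can make the ranges disjoint using enumerations.
\end{proof}

The last step of the next proof is the finite partition argument that \cite{GY} uses to refute RP$^-$, carried out on a single row.

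\begin{lemma}\label{lem:noideal}
In $\N$ there is no ideal $\I$ of subsets of $\widehat E^\alpha$ such that, for every $B\in\I$ and $n<\omega$, some member of $\I$ is disjoint from $B$ and equinumerous to $\omega\times X_n$.
\end{lemma}
\begin{proof}
We first describe the copies of $\omega\times X_n$.

\begin{claim}
If $g\colon\omega\times X_n\to\widehat E^\alpha$ is an injection in $\N$, then there are a finite set $s$ and an injection $h\colon\omega\to E^\alpha_n$ in $\N$ with $g(k,x)=(h(k),x)$ for all $k$ and all $x\in X_n-s$.
\end{claim}
\begin{claimproof}
Fix a code for $g$, and let $s$ be the set of points $e(0,n,i)$ such that $c(0,n,i)$ is named in it. Let $\sigma$ transpose two members of $X_n-s$ and fix all other points. If $g(k,x)=(e,y)$, then some condition in $G\times H$ forces this for the canonical names of these points. Apply Lemma \ref{lem:transfer} to that condition, leaving its $\QQ$-part unchanged and using $\sigma$ as the only nontrivial permutation. The code still has value $g$, so $g(k,\sigma x)=(e,\sigma y)$.

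Now let $x\in X_n-s$ and $g(k,x)=(e,y)$. If $y\neq x$, transposing $x$ with a member of $X_n-(s\cup\{x,y\})$ contradicts injectivity. So $y=x$, and hence $e\in E^\alpha_n$. Further transpositions show that $e$ does not depend on $x$.
\end{claimproof}

Suppose that $\I$ is such an ideal, and in $\N$ define
$$Z_n=\{b\subseteq E^\alpha_n\mid b\times(X_n-s)\in\I\text{ for some finite }s\}.$$
Each $Z_n$ is an ideal. By the claim, every member of $Z_n$ is disjoint from some infinite member of $Z_n$. Take a code $t$ for $\langle Z_n\mid n<\omega\rangle$ and $q_0\in H$ supporting $t$, with $\alpha\in F=F_{q_0}$. Fix $n=m_{q_0}$, and let $Z$ be the ideal of those $b\subseteq\omega$ in $\N$ with $\{e(\alpha,n,i)\mid i\in b\}\in Z_n$. By Corollary \ref{cor:zf}, $Z\subseteq L$.

Write $h_{\beta\gamma}$ for $h_{\beta\gamma,n}$. For each $\gamma\in F$ the family $\langle h_{\beta\gamma}\mid\beta\in F\cap\gamma\rangle$ is spread. Let $R_\gamma$ be the infinite complement of the union of its ranges. A \textit{piece} is a set
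$$h_{\gamma_{k-1}\gamma_k}\cdots h_{\gamma_0\gamma_1}[R_{\gamma_0}],\qquad\gamma_0<\dots<\gamma_k=\alpha\text{ in }F,\quad k\geq0.$$
The finitely many pieces partition $\omega$.

\begin{claim}
A piece that meets a member of $Z$ in an infinite set belongs to $Z$.
\end{claim}
\begin{claimproof}
Let the piece be $j[R_{\gamma_0}]$, where $j$ is the displayed composition. It has an infinite subset $b\in Z$ whose complement $b'$ in the piece is infinite. Choose a permutation $\sigma\in L$ of $R_{\gamma_0}$ that maps $j^{-1}[b]$ onto $j^{-1}[b']$. Define $\pi_\gamma$ for $\gamma\in F$ by recursion. On $R_\gamma$, it is $\sigma$ if $\gamma=\gamma_0$ and the identity otherwise. On the range of $h_{\beta\gamma}$, it is $h_{\beta\gamma}\pi_\beta h_{\beta\gamma}^{-1}$. Then $\pi_\gamma h_{\beta\gamma}=h_{\beta\gamma}\pi_\beta$ for $\beta<\gamma$ in $F$, so $\pi_\alpha[b]=b'$.

Take a condition in $G\times H$ forcing that $\{e(\alpha,n,i)\mid i\in b\}$ belongs to the $n$th entry of $\val(t)$. Apply Lemma \ref{lem:transfer}, leaving the $\QQ$-part unchanged, with $\pi_{\gamma,n}=\pi_\gamma$ for $\gamma\in F$ and all other permutations trivial. The generators named in $t$ do not change, so $b'\in Z$. Hence $b\cup b'\in Z$.
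\end{claimproof}

The union of the pieces that belong to $Z$ is a member of $Z$. By the claim it meets every infinite member of $Z$, which is a contradiction.
\end{proof}

Now pass to $\N\llbracket\N\rrbracket$, in which every pure set has a copy consisting of urelements outside any given set. Define there
$$\Muni=\{x\mid\ker(x)\preceq\widehat E^\alpha\text{ for some }\alpha>0\}.$$

\begin{theorem}
$\Muni\models\ZFU$ + Collection + $\neg$RP$^-$. In $\Muni$, every set of urelements is equinumerous to a pure set and has a duplicate.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sums}, the admitted kernels are closed under subsets and finite unions. So $\Muni$ is a supertransitive class that contains $\N$ and is closed under pairs, unions and power sets. It therefore satisfies $\ZFU$ except possibly Replacement, which will follow from Collection. Every permutation of a set of urelements induces an automorphism of $\Muni$.

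Suppose $\Muni\models\forall x\in w\,\exists y\,\varphi(x,y,p)$, and let $K=\ker(w)\cup\ker(p)$. In $\N\llbracket\N\rrbracket$, collect a set $v\subseteq\Muni$ of witnesses. Choose $\alpha$ and $\gamma$ such that $\ker(y)\preceq\widehat E^\alpha$ and $y\in V_\gamma(\ker(y))$ for all $y\in v$. Let $T$ be a set of urelements disjoint from $K\cup\ker(v)$ with $T\sim\widehat E^\alpha$. For each $y\in v$, swapping $\ker(y)-K$ with a subset of $T$ moves $y$ into $V_\gamma(K\cup T)$ and fixes $K$ pointwise. So $V_\gamma(K\cup T)\in\Muni$ is a collection set.

A bijection between two sets of $\Muni$ is again in $\Muni$. Hence every set of urelements is equinumerous to a pure set, and every set that injects into some $\widehat E^\alpha$ is persistent in $\Muni$. In particular, duplicates exist and each $\omega\times X_n$ is persistent.

Let $X=\omega\times\bigcup_nX_n$. If $\Muni$ had an $X$-rich ideal, its union would inject into some $\widehat E^\alpha$, and the image of the ideal would contradict Lemma \ref{lem:noideal}. So Rich fails, and RP$^-$ fails by Proposition \ref{prop:rich}.
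\end{proof}

\noindent This proves Main Theorem \ref{main2}.

\subsection{Collection $\land$ WISC $\land$ RP$^\sim$ $\land$ RP$_n$ $\not\to$ RP}
Fix $n\geq1$. We code a tree into the sizes of sets of urelements and forbid infinite chains of certain nodes. Recognizing these nodes will take more than $n$ quantifiers.

Restricting to subtrees without bad branches is the method of Friedman, Gitman and Kanovei \cite{FGK}. The types below are a variant of the back-and-forth trees of computable structure theory \cite{HW}. The idea of proving partial reflection by copying a model into a small part of itself comes from \cite{GY}.

There are \textit{types} $a_h,b_h$ for $h\leq n$, with the following sets of child types:
\begin{align*}
\ch(a_0)&=\emptyset,&\ch(b_0)&=\{a_0\},\\
\ch(a_h)&=\{b_{h-1}\},&\ch(b_h)&=\{a_{h-1},b_{h-1}\}\quad(0<h<n),\\
\ch(a_n)&=\{b_{n-1},a_n,b_n\},&\ch(b_n)&=\{a_{n-1},b_{n-1},a_n,b_n\}.
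\end{align*}
Let $\TT$ be the following class tree of finite sequences. The root $\emptyset$ has type $b_n$. A node $s$ of type $\tau$ has a child $s^\frown(\tau',\xi)$ of type $\tau'$ for each $\tau'\in\ch(\tau)$ and each ordinal $\xi$. The parent of $s$ is denoted by $s^-$. A \textit{subtree} is a nonempty set of nodes closed under initial segments. It is \textit{small} if none of its infinite branches has infinitely many nodes of type $a_n$. A finite union of small subtrees is small.

We work in a model $U=V\llbracket X\rrbracket$, where $V\models$ ZFC and $X$ labels the following urelements.
\begin{enumerate}
\item For each node $s$ there is a set $Z_s=\{z(s,i,j)\mid i,j<\omega\}$. Put $Z_s^{<k}=\{z(s,i,j)\mid i<k\}$. The subsets of these sets are called \textit{bounded}.
\item For each $s\neq\emptyset$ there are urelements $u(z,w,w')$, for $z\in Z_s$ and $w,w'\in Z_{s^-}$.
\end{enumerate}
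The \textit{coordinates} of $u(z,w,w')$ are $z,w,w'$, and a member of $Z_s$ is its own only coordinate. For a subtree $T$, let $\A_T$ be the set of urelements whose coordinates lie in $\bigcup_{s\in T}Z_s$.

Let $\G$ be the class of all systems $\pi=\langle\pi_s\rangle$, nontrivial at only set many nodes, where $\pi_s$ is a permutation of $Z_s$ such that $\pi_s$ and $\pi_s^{-1}$ preserve boundedness. It acts on urelements coordinatewise. If $k$ is a function from a set of nodes to $\omega$, read as $0$ elsewhere, let $\fix(k)$ consist of those $\pi\in\G$ that fix every $Z_s^{<k(s)}$ pointwise. We say that $k$ \textit{supports} $x$ if $\fix(k)$ fixes $x$. Define
$$M_n=\{x\mid x\text{ is hereditarily supported and }\ker(x)\subseteq\A_T\text{ for some small }T\}.$$
Each member of $\G$ is an automorphism of $M_n$.

An \textit{embedding} is a definable injection $e\colon\TT\to\TT$ that fixes the root, maps children of $s$ to children of $e(s)$, and maps small subtrees to small subtrees. It need not preserve types. It acts on urelements by relabelling nodes, and then on all objects by recursion. Since $\G$ is a product over the nodes, $x$ has a support if and only if $ex$ does. So $e$ maps $M_n$ isomorphically onto a class that is supertransitive in $M_n$.

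\begin{lemma}
$M_n\models\ZFU$ + Collection.
\end{lemma}
\begin{proof}
$M_n$ is transitive and contains the pure sets. Pairing, Union, Powerset and Separation are verified as for any permutation model, since they need only finite unions of small subtrees. It remains to prove Collection.

Suppose $M_n\models\forall x\in w\,\exists y\,\varphi(x,y,p)$, and let $T_0$ be a small subtree with $\ker(w)\cup\ker(p)\subseteq\A_{T_0}$. In $U$, enumerate $w$ as $\langle x_i\mid i<\mu\rangle$. Choose witnesses $y_i$ and small subtrees $T^i\supseteq T_0$ with $\ker(y_i)\subseteq\A_{T^i}$. Let $\gamma$ exceed all ordinals occurring in $T_0$ and the $T^i$.

Let $\theta_i$ be the automorphism of $\TT$ that exchanges the cones above $s^\frown(\tau,\xi)$ and $s^\frown(\tau,\gamma\cdot(1+i)+\xi)$ whenever $s\in T_0$, $\xi<\gamma$ and $s^\frown(\tau,\xi)$ is a node outside $T_0$. It preserves types and fixes $T_0$ pointwise. So it is an automorphism of $M_n$, and $\theta_iy_i$ is a witness for $x_i$.

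The sets $\theta_i[T^i]-T_0$ are pairwise disjoint. Hence each branch of $T=T_0\cup\bigcup_i\theta_i[T^i]$ lies in $T_0$ or in a single $\theta_i[T^i]$, and $T$ is small. For large $\rho$, the $\G$-invariant set $M_n\cap V_\rho(\A_T)$ is a collection set in $M_n$.
\end{proof}

\begin{lemma}
$M_n\models$ WISC $\land$ AC$_{\textup{WO}}$.
\end{lemma}
\begin{proof}
Let $X\in M_n$, and enumerate it in $U$ as $\langle x_\xi\mid\xi<\mu\rangle$. Let $T_0$ be a small subtree with $\ker(X)\subseteq\A_{T_0}$; if $X$ is pure, let $T_0=\emptyset$ instead. For $k\colon T_0\to\omega$, let $z_k$ be the function $(s,i,j)\mapsto z(s,i,j)$ restricted to $s\in T_0$ and $i<k(s)$. Its stabilizer is $\fix(k)$. Put
$$Y=\mu\times\{\pi z_k\mid\pi\in\G,\ k\colon T_0\to\omega\}\in M_n.$$

Let $\langle C_x\mid x\in X\rangle\in M_n$ be a family of nonempty sets. Suppose its kernel lies in $\A_{T_1}$, where $T_1\supseteq T_0$ is small, and that $k^*\colon T_1\to\omega$ supports it. Let $k^+$ agree with $k^*$ on $T_0$ and with $k^*+1$ on $T_1-T_0$.

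Every bounded subset of $Z_s$ can be moved into $Z_s^{<k^*(s)+1}$ by an admitted permutation that fixes $Z_s^{<k^*(s)}$ pointwise. Doing this for all $s\in T_1-T_0$ at once fixes the family and each $x_\xi$. So we can choose $c_\xi\in C_{x_\xi}$ with a support that agrees with $k^+$ outside $T_0$. Let $k_\xi$ be the restriction of that support to $T_0$, and put
$$g=\{((\xi,\pi z_{k_\xi}),\pi c_\xi)\mid\xi<\mu,\ \pi\in\fix(k^+)\}.$$
A member of $\fix(k^+)$ that fixes $z_{k_\xi}$ also fixes $c_\xi$, so $g$ is a function. It is supported by $k^+$, so it is in $M_n$. Its domain is a subset of $Y$, and it takes a value in each $C_x$. If $X$ is an ordinal, then all $z_{k_\xi}$ are empty and $g$ yields a choice function.
\end{proof}

\begin{lemma}
$M_n\not\models$ RP.
\end{lemma}
\begin{proof}
Call $B\subseteq\A$ \textit{indecomposable} in $M_n$ if it is not well-orderable, but in every partition of $B$ into two sets one part is well-orderable.

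Let $k$ support $B$, and call a coordinate \textit{free} if $\fix(k)$ moves it. The set $B$ is a union of $\fix(k)$-orbits, and the union of the trivial orbits is well-orderable in $M_n$. An orbit whose members have exactly one free coordinate is in bijection, in $M_n$, with some $Z_s-Z_s^{<k(s)}$. This set is indecomposable, because its subsets in $M_n$ are bounded or co-bounded. An orbit whose members have two or more distinct free coordinates has two disjoint subsets that are not well-orderable, obtained by giving one of these coordinates two different values.

So $B$ is indecomposable exactly when it has just one nontrivial orbit, and the members of this orbit have just one free coordinate. If that coordinate lies in $Z_s$, we say that $B$ \textit{represents} $s$. This does not change when $k$ is increased, so it does not depend on $k$. A subset of $B$ that is not well-orderable represents the same node. Each $Z_s$ represents $s$, and if $B\subseteq\A_T$ represents $s$, then $s\in T$.

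Let $R(B,C)$ say that $B$ and $C$ are indecomposable and have subsets $B'$ and $C'$, neither well-orderable, such that $C'\times B'\times B'$ is equinumerous to a set of urelements.

\begin{claim}
If $B$ represents $s$ and $C$ represents $t$, then $M_n\models R(B,C)$ if and only if $t$ is a child of $s$.
\end{claim}
\begin{claimproof}
If $t$ is a child of $s$, take the nontrivial orbits as $B'$ and $C'$, and use the urelements $u(z,w,w')$.

Conversely, let $g$ inject $C'\times B'\times B'$ into the urelements, and fix a common support of $g$, $B'$ and $C'$. Choose $c\in C'$ and $b,b'\in B'$ with distinct free coordinates $z\in Z_t$ and $w,w'\in Z_s$. Each of $z,w,w'$ is a coordinate of $g(c,b,b')$. Otherwise, transposing it with a new free coordinate would move $(c,b,b')$ while fixing $g$ and $g(c,b,b')$. So $g(c,b,b')$ has three distinct coordinates, two in $Z_s$ and one in $Z_t$. This forces $s=t^-$.
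\end{claimproof}

Each type is first-order definable from the child relation. For $h<n$ this follows by induction, as a type is determined by its set of child types. A node has type $a_n$ if and only if it has none of the types with $h<n$ and has no child of type $a_{n-1}$. By the claim, there is a formula $\psi(B)$ which says in $M_n$ that $B$ represents a node of type $a_n$.

Fix $B_0$ with $\psi(B_0)$. Suppose that a transitive $t\in M_n$ contains $B_0$ and reflects both $\psi(C)\land R(B,C)$ and $\exists C(\psi(C)\land R(B,C))$. Every node of type $a_n$ has a child of type $a_n$. So in $U$ we can choose $B_1,B_2,\ldots\in t$ with $\psi(B_{i+1})$ and $R(B_i,B_{i+1})$ true in $M_n$. These sets represent an infinite chain of nodes of type $a_n$. This chain lies in every subtree $T$ with $\ker(t)\subseteq\A_T$, so no such $T$ is small, a contradiction.
\end{proof}

It remains to prove the partial forms of reflection. For $j\leq n$, call a map between sets or classes of nodes \textit{$j$-good} if, whenever a node and its image have different types, the pair of types is either $(a_h,b_h)$ with $h\geq j$ or $(b_h,a_h)$ with $h>j$. The inverse of an injective $(j+1)$-good map is $j$-good.

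\begin{lemma}\label{lem:extend}
Let $j\leq n$, and let $e_0$ be a $j$-good tree isomorphism between small subtrees $T$ and $T'$. Then $e_0$ extends to a $j$-good embedding that maps every subtree to a small subtree.
\end{lemma}
\begin{proof}
Let $\gamma$ exceed all ordinals occurring in $T'$, and fix a definable injection $\iota$ from the pairs $(\tau,\xi)$ into the ordinals above $\gamma$. We define $e$ by recursion on length. For $s=(s^-)^\frown(\tau,\xi)\notin T$, put $e(s)=e(s^-)^\frown(\tau',\iota(\tau,\xi))$, where
\begin{itemize}
\item $\tau'=b_n$ if $\tau=a_n$;
\item $\tau'=b_{h-1}$ if $\tau=a_{h-1}$, and $s^-$ and $e(s^-)$ have types $b_h$ and $a_h$ respectively;
\item $\tau'=\tau$ otherwise.
\end{itemize}
We have $\ch(a_h)\subseteq\ch(b_h)$ for all $h$, and $\ch(b_h)-\ch(a_h)=\{a_{h-1}\}$ for $h>0$. So $e(s)$ is a node. In the second case $h>j$, so $h-1\geq j$. Thus $e$ is $j$-good, and it is injective by the choice of $\iota$.

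No node outside $T$ is sent to a node of type $a_n$. A branch in the range of $e$ therefore either stays in $T'$ or has only finitely many nodes of type $a_n$.
\end{proof}

\begin{lemma}\label{lem:elem}
For $j\leq n$, every $j$-good embedding is a $\Sigma_j$-elementary map from $M_n$ to $M_n$.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ holds because the range is transitive. Note that a $\Sigma_j$-elementary map preserves the truth of $\Sigma_{j+1}$ formulas.

Let $e$ be $(j+1)$-good, and hence $j$-good. It preserves the truth of $\Sigma_{j+1}$ formulas by the induction hypothesis. Conversely, suppose that $\varphi$ is $\Sigma_{j+1}$ and $M_n\models\varphi(e\bar x)$. Take a small $T$ with $\ker(\bar x)\subseteq\A_T$. By Lemma \ref{lem:extend}, the inverse of $e\res T$ extends to a $j$-good embedding $e'$. Then $e'e\bar x=\bar x$, and $M_n\models\varphi(\bar x)$ by the induction hypothesis for $e'$.
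\end{proof}

\begin{lemma}
$M_n\models$ RP$^\sim$ $\land$ RP$_n$.
\end{lemma}
\begin{proof}
Suppose $M_n\models\varphi(x)$, and let $\psi$ be a $\Sigma_n$ formula. We find one supertransitive set that contains $x$, satisfies $\varphi(x)$ and reflects $\psi$.

Take a small $T$ with $\ker(x)\subseteq\A_T$. By Lemma \ref{lem:extend}, extend the identity on $T$ to an $n$-good embedding $e$ under which all subtrees have small image. Then $ex=x$. Let $\TT_\xi$ be the subtree of nodes whose ordinals are all less than $\xi$, and put
$$M^\lambda=\bigcup_{\xi<\lambda}M_n\cap V_\xi(\A_{\TT_\xi}).$$
These sets form a continuous increasing hierarchy in $U$ with union $M_n$. By the L\'evy--Montague argument, there is a limit $\lambda$ such that $x\in M^\lambda$ and both $\varphi$ and $\psi$ are absolute between $M^\lambda$ and $M_n$.

Let $t=e[M^\lambda]$. This set is $\G$-invariant, its members are in $M_n$, and its kernel lies in $\A_{e[\TT_\lambda]}$, where $e[\TT_\lambda]$ is small. So $t\in M_n$. It is supertransitive in $M_n$, since both $M^\lambda$ and the range of $e$ are. As $e\colon M^\lambda\to t$ is an isomorphism fixing $x$, we have $x\in t$ and $t\models\varphi(x)$. Finally, for $\bar y\in M^\lambda$, Lemma \ref{lem:elem} gives
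$$t\models\psi(e\bar y)\iff M^\lambda\models\psi(\bar y)\iff M_n\models\psi(\bar y)\iff M_n\models\psi(e\bar y).\qedhere$$
\end{proof}

\noindent This proves the first assertion of Main Theorem \ref{main3}. For the second, suppose that a sentence $\sigma$ axiomatized RP over $\ZFU$ + Collection + RP$^\sim$. Then $\sigma$ would follow from finitely many instances of RP, and hence from RP$_n$ for some $n$. So $M_n$ would satisfy $\sigma$, and therefore RP, which it does not.

\begin{remark}
AC$_{\textup{WO}}$ implies Dependent Choice (see \cite[Chapter 8]{Jech}), while Collection and the class scheme of dependent choices together imply RP (see \cite{YaoAx}). So the models $M_n$ also show that Collection and Dependent Choice do not imply that scheme over $\ZFU$.
\end{remark}

\end{document}
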